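\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Chromatic numbers of Kneser-type graphs and Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two $r$-element subsets of an $n$-element set are adjacent in the graph $G(n,r,s)$ when they have exactly $s$ common elements. The chromatic number of this graph is at most the Tur\'an number $T(n,r,s+1)$. We prove that for every fixed $s\ge 1$ this bound is asymptotically sharp whenever $r\to\infty$ and $r=o(n)$. For $s=1$ we find the exact value: $\chi(G(n,r,1))=T(n,r,2)$ if $r$ exceeds an absolute constant and $n\ge r^{40}$.

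We also show that the Tur\'an bound is not asymptotically sharp for $G(n,4,1)$.
\end{abstract}

\section{Introduction}

The vertices of the graph $G(n,r,s)$ are the $r$-element subsets of $[n]=\{1,\ldots,n\}$, and two of them are joined when they have exactly $s$ common elements. The case $s=0$ is the Kneser graph, whose chromatic number is $n-2r+2$ for $n\ge 2r$ by the theorem of Lov\'asz \cite{L}. Much less is known for $s\ge1$ (see \cite{BKK}, \cite{Z}, and \cite{Ko} for the list chromatic number).

For fixed $r$ and $s$ the chromatic number $\chi(G(n,r,s))$ has order $n^{\min\{s+1,r-s\}}$, and Zakharov \cite{Z} posed the problem of finding the leading constant. For $r\le 2s+1$ he proved an upper bound which is sharp when $r-s$ is a prime power. We study the other range, $r>2s+1$, and we allow $r$ to grow with $n$.

In this range the known colorings come from Tur\'an's problem. The {\it Tur\'an number} $T(n,r,k)$ is the least size of a family of $k$-subsets of $[n]$ such that every $r$-subset contains a member of the family. Take such a family with $k=s+1$ and color each $r$-set by a member which it contains. This gives
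\begin{equation}\label{upper}
\chi(G(n,r,s))\le T(n,r,s+1),
\end{equation}
and the right hand side has order $n^{s+1}/r^s$ for $r\le n/2$ (see \cite{S}).

There are two standard lower bounds. The first one uses the independence number. By results of Frankl and F\"uredi \cite{FF} for fixed $r$, and of Keller and Lifshitz \cite{KL} for $C<r<n/C$, a largest independent set consists of all sets through $s+1$ given points. This gives $\chi\ge {n\choose s+1}/{r\choose s+1}$, which is smaller than (\ref{upper}) by a factor of order $r$. It is noted in \cite{Z} that no improvement of this inequality was known for fixed $r>2s+1$ and $s\ge1$. The second bound is topological. The sets through $s$ given points induce a Kneser graph, so $\chi\ge n-2r+s+2$. This is smaller than (\ref{upper}) by a factor of order $(n/r)^s$.

Our main result closes the gap in the whole sublinear range.

\begin{theorem}\label{main}
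For every $s\ge1$ there is a constant $\gamma_s>0$ such that, if $r\to\infty$ and $n/r\to\infty$, then
$$
\chi(G(n,r,s))\sim T(n,r,s+1)\sim \gamma_s\frac{n^{s+1}}{r^s}.
$$
\end{theorem}

In other words, for each $\eps>0$ there is $C$ such that $\chi(G(n,r,s))\ge(1-\eps)T(n,r,s+1)$ whenever $C\le r\le n/C$. We have $\gamma_1=1/2$. For $s\ge2$ the value of $\gamma_s$ is an open case of Tur\'an's hypergraph problem, so the theorem reduces the coloring problem to that one. The proof uses no topology.

For $s=1$ the Tur\'an number is known, and we obtain an exact formula.

\begin{theorem}\label{exact}
There is $r_0$ such that $\chi(G(n,r,1))=T(n,r,2)$ for all $r\ge r_0$ and $n\ge r^{40}$. In particular, $\chi(G(n,r,1))\sim\frac{n^2}{2(r-1)}$ for every fixed $r\ge r_0$.
\end{theorem}

The closest earlier results concern the denser graph in which two sets are adjacent when they have {\it at most} $s$ common elements. For fixed $r$ and large $n$, Frankl \cite{F} proved that its chromatic number equals $T(n,r,2)$ when $s=1$, and Frankl and F\"uredi \cite{FF2} proved that it is asymptotic to $T(n,r,s+1)$ for every $s$. The coloring behind (\ref{upper}) is proper for the denser graph too, so Theorem \ref{main} extends their asymptotic formula to all $r=o(n)$.

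The two graphs do behave differently. A color class of $G(n,r,s)$ may contain many large stars living on different parts of the ground set, and for small $r$ this saves colors. Note that $T(n,4,2)\sim n^2/6$.

\begin{theorem}\label{four}
$\chi(G(n,4,1))\le\left(\frac16-\frac1{3200}+o(1)\right)n^2$.
\end{theorem}

So the assumption that $r$ is large cannot be dropped from Theorems \ref{main} and \ref{exact}. The three theorems are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. Section \ref{remarks} lists the cases which we could not settle.

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Sketch of the proof}

We restrict the coloring to a random set $X$ which is larger than $r$ by a slowly growing factor. The sets through $s+1$ given points survive this restriction with probability about $(|X|/n)^{s+1}$. We show that everything else in a color class can be destroyed by deleting points from $X$, and that the expected number of deleted points has smaller order. Summed over all colors, this number is $o(|X|)$. On what remains of $X$, every $r$-set contains the center of a star of its own color, and so the number of centers is at least a Tur\'an number.

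To pick a single star from each color, we choose a bounded random set $R\subset X$ and consider only the $r$-sets which contain $R$.

Several ingredients are adapted from earlier work. Lemma \ref{dich} is in the spirit of the junta theorem of Dinur and Friedgut \cite{DF}, and its proof uses an inequality of Grimmett and Piza \cite{GP}. The random bipartition in Claim \ref{kern} is a standard device (see e.g.\ \cite{KZ}). The analysis of closed sets in Section \ref{sdel} is modeled on the delta-system argument of \cite{FF}.

\subsection{Beginning of the proof}

In this section $s\ge1$ is fixed, constants in $O(\cdot)$ depend only on $s$, and $o(1)$ refers to $r\to\infty$, $n/r\to\infty$. The second half of the theorem is proved in Section \ref{stur}.

\begin{lemma}\label{tur}
There is $\gamma_s>0$ such that $T(n,r,s+1)\sim\gamma_s n^{s+1}/r^s$.
\end{lemma}

Fix a proper coloring of $G(n,r,s)$ in $\chi=\chi(G(n,r,s))$ colors. Put $m=2(s+2)^2$ and $\ell=m+s+1$. We may assume that $r>\ell$. For a color $c$ and a set $A$ let
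$$
\F_c(A)=\{F\setminus A:~A\subset F,~F\text{ has color }c\}.
$$
Let $X_p$ be the random subset of $[n]$ which contains each point independently with probability $p$.

A set $A$ with $|A|\le\ell$ is a {\it kernel} of $c$ if, for every set $D$ with $|D|\le\ell$, the probability that $X_{1/2}$ contains a member of $\F_c(A)$ disjoint from $D$ is greater than $1/2$. Given a $2s$-set $Y$, we call an $(s+1)$-set $K$ a {\it center of $c$ at $Y$} if $K\cap Y=\emptyset$ and $K\cup Z$ is a kernel of $c$ for every $s$-set $Z\subset Y$.

\begin{claim}\label{kern}
Two kernels of the same color, distinct or not, never have exactly $s$ common points. Each color has at most one center at $Y$.
\end{claim}

\begin{proof}
Let $A,A'$ be kernels of $c$. With positive probability, $X_{1/2}$ contains some $G\in\F_c(A)$ disjoint from $A'$ and its complement contains some $G'\in\F_c(A')$ disjoint from $A$. The sets $A\cup G$ and $A'\cup G'$ have color $c$ and intersect in $A\cap A'$. Hence $|A\cap A'|\ne s$.

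If $K\ne K'$ are centers at $Y$, choose $s$-sets $Z,Z'\subset Y$ with $|Z\cap Z'|=s-|K\cap K'|$. Then the kernels $K\cup Z$ and $K'\cup Z'$ have exactly $s$ common points, a contradiction.
\end{proof}

The following lemma is the core of the argument. It is proved in Section \ref{sdel}.

\begin{lemma}\label{del}
Let $r\le N=o(n)$. Let $X$ be a uniformly random $N$-subset of $[n]$, and let $R$ be a uniformly random $m$-subset of $X$. There is a set $\Delta\subset X$, depending on $X$ and $R$, with the following properties.

1. $\EE|\Delta|=O(\beta)$ and $\PP(\Delta\cap R\ne\emptyset)=O(\beta/N)$, where $\beta=\chi\cdot(N/n)^{s+3/2}$.

2. Every $r$-set $F$ with $R\subset F\subset X\setminus\Delta$ contains an $(s+1)$-set $K$ such that $K\cup Z$ is a kernel of the color of $F$ for every $s$-set $Z\subset R\setminus K$.
\end{lemma}

Let us deduce the theorem. Put $L=\min\{r,n/r\}^{1/(4s+4)}$ and $N=\lfloor Lr\rfloor$. Then $N/r\to\infty$ and $N=o(n)$. By (\ref{upper}) and Lemma \ref{tur} we have $\chi=O(n^{s+1}/r^s)$, and therefore
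$$
\beta/N=O\left(L^{s+1/2}\sqrt{r/n}\right)=o(1).
$$
Take $X,R,\Delta$ from Lemma \ref{del}, and choose disjoint $2s$-sets $Y_1,\ldots,Y_{s+2}\subset R$ uniformly at random.

Condition on $Y_i$. There are at most $\chi$ centers at $Y_i$. Each of them lies in $X$ with probability at most $(N/n)^{s+1}$, and lies in $R$ with probability at most $(m/n)^{s+1}$. Call a center {\it bad} if it lies in $X$ and meets $R$. This has probability at most $(s+1)(m/n)(N/n)^s$. So the expected number of bad centers at $Y_1,\ldots,Y_{s+2}$ is $O(L^s)=o(N)$, and the expected number of those lying in $R$ is $O(r^{-s})=o(1)$.

Let $V$ be obtained from $X$ by removing $R$, $\Delta$ and all points of the bad centers. With probability $1-o(1)$ we have $|V|=(1-o(1))N$, the set $\Delta$ misses $R$, and no bad center lies in $R$. Suppose that this happens.

Take any $A\subset V$ with $|A|=r-m$, and let $K$ be given by Lemma \ref{del} for $F=A\cup R$. The set $K$ misses some $Y_i$, so it is a center at $Y_i$. It is not bad, because every bad center has a point outside $V\cup R$. Hence $K\subset A$, and then $K$ is a center at $Y_1$ as well. Thus every $r$-subset of $V$ contains a center at $Y_1$, and $X$ contains at least $T(|V|,r,s+1)$ such centers. Taking expectations and using Lemma \ref{tur}, we get
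$$
\chi\cdot(N/n)^{s+1}\ge(\gamma_s-o(1))\frac{N^{s+1}}{r^s}.
$$
Together with (\ref{upper}) and Lemma \ref{tur}, this proves Theorem \ref{main}.

\subsection{Sets which are not kernels}

For a family $\E$ of nonempty sets, let $\tau(\E,X)$ be the least size of a subset of $X$ meeting every member of $\E$ contained in $X$. This is a nondecreasing function of $X$.

\begin{lemma}\label{dich}
There is $p_0=p_0(s)>0$ with the following property. Suppose that $|A|\le\ell$ and $A$ is not a kernel of $c$. Then there is a set $D(A)\subset[n]\setminus A$ of size $O(1)$ such that the family $\E(A)$ of those members of $\F_c(A)$ which miss $D(A)$ satisfies
$$
\EE\,\tau(\E(A),X_p)=O(p^{s+3/2})\quad\text{for all }p\le p_0/2.
$$
\end{lemma}

We need the inequality of Grimmett and Piza \cite{GP}, and we include its short proof.

\begin{claim}\label{gp}
Let $\A$ be a nonempty increasing family of subsets of $[n]$, and let $h(X)$ be the least number of points which one has to add to $X$ to get a member of $\A$. If $\EE\,h(X_p)\ge a$ for all $p\le p_0$, then $\PP(X_p\in\A)\le(p/p_0)^a$ for all $p\le p_0$.
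\end{claim}

\begin{proof}
Put $\mu(p)=\PP(X_p\in\A)$. The function $|X|+h(X)$ is nondecreasing, and $h$ vanishes on $\A$. By the Harris inequality,
$$
p(1-p)\mu'(p)=\Cov(|X_p|,1_\A)\ge-\Cov(h,1_\A)=\mu(p)\,\EE\,h(X_p).
$$
So $(\log\mu)'\ge a/p$. It remains to integrate from $p$ to $p_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dich}]
Since $A$ is not a kernel, there is a set $D_0$ with $|D_0|\le\ell$ such that the family $\mathcal G$ of those members of $\F_c(A)$ which miss $D_0$ satisfies
\begin{equation}\label{half}
\PP(X_{1/2}\text{ contains a member of }\mathcal G)\le1/2.
\end{equation}
Put $\eps=1/(2s+4)$, $k=4^{s+1}/\eps$ and $p_0=1/(4k)$. Call a set $X$ {\it $D$-close} if $|G\setminus X|\le s+1$ for some $G\in\mathcal G$ disjoint from $D$. We claim that there is $D$ with $|D|\le(s+1)k$ such that $X_{p_0}$ is $D$-close with probability at most $\eps$.

Suppose not. Take independent copies $X^1,\ldots,X^k$ of $X_{p_0}$ and an independent copy $X^0$ of $X_{1/4}$. Start with $D=\emptyset$. At step $i$ we reveal $X^i$. If it is $D$-close, we pick a corresponding set $G$, reveal $X^0$ on $G\setminus X^i$, and add $G\setminus X^i$ to $D$. Since $G$ misses the previous $D$, these points of $X^0$ have not been revealed before. So, whatever happened earlier, with probability at least $\eps4^{-s-1}=1/k$ step $i$ finds a set $G\subset X^0\cup X^i$. Some step succeeds with probability at least $1-1/e>1/2$. But $X^0\cup\ldots\cup X^k$ is distributed as $X_p$ for some $p\le1/2$, which contradicts (\ref{half}).

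Take $D$ as claimed and put $D(A)=(D_0\cup D)\setminus A$. Let $j\ge1$, suppose that $X$ is not $D$-close, and suppose that $\tau(\E(A),X\cup Y)\ge j$. If we discard any $j-1$ points of $Y\setminus X$ (or all of them, if there are fewer), what remains of $X\cup Y$ still contains a member of $\E(A)$. This member has at least $s+2$ points outside $X$. Hence $|Y|\ge s+1+j$.

For $p\le p_0$ the set $X_p$ is not $D$-close with probability at least $1-\eps$. So Claim \ref{gp} gives
$$
\PP\big(\tau(\E(A),X_p)\ge j\big)\le(p/p_0)^{(1-\eps)(s+1+j)}.
$$
Since $(1-\eps)(s+2)=s+3/2$, summation over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{del}}\label{sdel}

Below, a {\it non-kernel} is a set of size at most $\ell$ which is not a kernel of the color in question. For each color and each of its non-kernels $A$ we fix $D(A)$ and $\E(A)$ as in Lemma \ref{dich}.

Take a color $c$ and a set $Z$ with $|Z|\le m$. Put $U_0=Z$, and let $U_{i+1}$ be the union of $U_i$ and the sets $D(A)$ over all non-kernels $A\subset U_i$. The set $U=U_{s+2}$ has size $O(1)$. If $Z\subset X$, we define $\Delta_c(Z)\subset X\setminus Z$ as the union of the following sets:

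(a) the set $(X\cap U)\setminus Z$, if it has at least $s+2$ points;

(b) for each non-kernel $A$ with $Z\subset A\subset U$, a smallest subset of $X$ meeting all members of $\E(A)$ contained in $X$.

Ties in (b) are broken by a fixed rule, so $\Delta_c(Z)$ depends only on $c$, $Z$ and $X$. Let $\Delta$ be the union of $\Delta_c(Z)$ over all colors $c$ and all $Z\subset R$.

We check the first property. Order $R$ at random and let $Z$ consist of the points in a prescribed set of positions. There are $2^m$ such prescriptions. Given $Z$, the set $X\setminus Z$ is a uniformly random $(N-|Z|)$-subset of $[n]\setminus Z$. So the expected size of the set in (a) is $O((N/n)^{s+2})$. In (b) the members of $\E(A)$ miss $Z$. For $p=2N/n$ we have $|X_p\setminus Z|\ge N-|Z|$ with probability at least $1/2$. By monotonicity,
$$
\EE\,\tau(\E(A),X)\le2\,\EE\,\tau(\E(A),X_p)=O((N/n)^{s+3/2}).
$$
Hence $\bigcup_c\Delta_c(Z)$ has expected size $O(\beta)$. Given $X$ and $Z$, the set $R\setminus Z$ is uniformly random in $X\setminus Z$. So this union meets $R$ with probability $O(\beta/N)$, and the first property follows.

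Now let $R\subset F\subset X\setminus\Delta$, and let $c$ be the color of $F$. Call a set $A\subset F$ {\it closed} if $D(A')\cap F\subset A$ for every non-kernel $A'\subset A$. The set $F$ is closed, and so is any intersection of closed sets. Let $\cl(Z)$ be the least closed set containing $Z$.

\begin{claim}\label{clos}
For every $Z\subset R$ the set $\cl(Z)$ is a kernel of $c$, and $|\cl(Z)\setminus Z|\le s+1$.
\end{claim}

\begin{proof}
By (a), the set $F\cap U$ has at most $s+1$ points outside $Z$. So $F\cap U_i=F\cap U_{i+1}$ for some $i\le s+1$, and this set is closed. Hence $A=\cl(Z)$ lies in $U$ and has at most $s+1$ points outside $Z$. Suppose that $A$ is not a kernel. Since $A$ is closed and disjoint from $D(A)$, the set $F$ misses $D(A)$. Thus $F\setminus A\in\E(A)$, and $F$ meets $\Delta$ by (b), a contradiction.
\end{proof}

Call $Q\subset R$ {\it saturated} if $\cl(Q\cup Z)=\cl(Q)\cup Z$ for every $Z\subset R\setminus\cl(Q)$ with $|Z|\le s$. If $Q$ is not saturated, we can increase $|\cl(Q)\setminus Q|$ by adding at most $s$ points to $Q$. So Claim \ref{clos} has two consequences. First, every $Q$ with $|\cl(Q)\setminus Q|=s+1$ is saturated. Second, starting from the empty set, we reach a saturated set $Q_0$ with $|\cl(Q_0)|\le(s+1)^2$.

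\begin{claim}\label{sat}
If $Q$ is saturated and $Z\subset R\setminus\cl(Q)$ is an $s$-set, then $\cl(Z)\setminus Z$ is an $(s+1)$-subset of $\cl(Q)$.
\end{claim}

\begin{proof}
The set $K=\cl(Z)\setminus Z$ lies in $\cl(Q)$ because $\cl(Z)\subset\cl(Q)\cup Z$. For $Z'\subset Z$, the kernels $\cl(Z)$ and $\cl(Q)\cup Z'$ have $|K|+|Z'|$ common points. By Claim \ref{kern} this number is never $s$. So $|K|\ge s+1$, and equality holds by Claim \ref{clos}.
\end{proof}

Choose disjoint $s$-sets $Z_1,\ldots,Z_{s+2}\subset R\setminus\cl(Q_0)$. By Claim \ref{sat} we have $\cl(Z_i)=Z_i\cup K_i$ for some $(s+1)$-sets $K_i\subset\cl(Q_0)$. In particular each $Z_i$ is saturated. Applying Claim \ref{sat} with $Q=Z_i$ and $Z=Z_j$, $j\ne i$, we get $K_j\subset\cl(Z_i)\cap\cl(Q_0)=K_i$. So all $K_i$ are equal to one set $K$.

Finally, an $s$-set $Z\subset R\setminus K$ misses two of the chosen sets, say $Z_i$ and $Z_j$. By Claim \ref{sat}, the $(s+1)$-set $\cl(Z)\setminus Z$ lies in $\cl(Z_i)\cap\cl(Z_j)=K$. Hence $K\cup Z=\cl(Z)$ is a kernel. Lemma \ref{del} is proved.

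\subsection{Proof of Lemma \ref{tur}}\label{stur}

We use two classical facts (see \cite{S}). The ratio $T(n,r,s+1)/{n\choose s+1}$ is nondecreasing in $n$, and its limit $t(r)$ satisfies the bound $t(r)\ge1/{r-1\choose s}$ of de Caen \cite{dC}.

Put $g(a)=t(a+1)^{-1/s}$ for $a\ge s$, so that $g(a)\le a$. Splitting the ground set into two parts in proportion $x:(1-x)$, we see that
$$
t(a+b+1)\le x^{s+1}t(a+1)+(1-x)^{s+1}t(b+1).
$$
For $x=g(a)/(g(a)+g(b))$ this reads $g(a+b)\ge g(a)+g(b)$. By Fekete's lemma, $g(a)/a$ tends to a finite positive limit. Thus $t(r)\sim(s+1)!\,\gamma_s r^{-s}$ for some $\gamma_s>0$. Since $T(n,r,s+1)\le t(r){n\choose s+1}$, the upper bound in the lemma follows.

For the lower bound, fix $\eps>0$ and put $k=\lceil\eps r\rceil$. Take an optimal family for $T(n,r,s+1)$. Replace each point of $[n]$ by a large class of new points, all classes having the same size. Divide the $n$ classes into $k$ groups with at most $2n/k$ classes in each. Select two kinds of $(s+1)$-sets: those which project bijectively onto a member of the family, and those which lie in one group and have two points in one class.

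Every set $J$ of size $r+sk$ contains a selected set. Indeed, discard the points of $J$ in the groups which have at most $s$ points of $J$. At least $r$ points remain. If two of them lie in one class, we get a set of the second kind, and otherwise a set of the first kind. Letting the classes grow, we obtain
$$
t(r+sk)\le\frac{(s+1)!\,T(n,r,s+1)}{n^{s+1}}+O\left(\frac1{nk^{s-1}}\right).
$$
The last term is $o(r^{-s})$ because $r=o(n)$. Hence $T(n,r,s+1)$ is at least $((1+s\eps)^{-s}\gamma_s-o(1))n^{s+1}/r^s$. Since $\eps$ was arbitrary, the lemma follows.

\section{Proof of Theorem \ref{exact}}\label{s3}

\subsection{Sketch of the proof}

Now we cannot afford to delete any points. Each color has at most one star which occupies more than half of the ground set, and the centers of these stars form a graph $H$. First we show that $H$ has many large parts with almost no edges between them. For this we use the random pivot procedure of Ailon, Charikar and Newman \cite{ACN}. Then we put weights on the $r$-sets which are transversal to these parts apart from one extra point. The total weight is essentially $T(n,r,2)$, and each color receives weight essentially at most $1$. The point is that a color can gain weight outside its large star only by losing much more inside it.

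\subsection{Beginning of the proof}

In this section $r$ is sufficiently large, $n\ge r^{40}$, and constants in $O(\cdot)$ are absolute. Put $q=r-1$. By Tur\'an's theorem, $T(n):=T(n,r,2)$ is the minimum of $\sum_i{n_i\choose 2}$ over all partitions $n=n_1+\ldots+n_q$. So $T(n)\le n^2/(2q)$, and $T(n')-T(n'-1)\le n/q$ for $n'\le n$. Fix a proper coloring of $G(n,r,1)$ in $\chi\le T(n)$ colors. We must show that $\chi\ge T(n)$.

Call a set $A$ with $|A|\le3$ a {\it core} of the color $c$ if, for every $D\subset[n]\setminus A$ with $|D|\le r$, some set of color $c$ contains $A$ and misses $D$. Applying the definition once, we see that a core of $c$ never meets a set of color $c$ in exactly one point. Applying it again, we see that two cores of $c$ never meet in exactly one point. In particular, a single point is not a core.

If a pair $e$ is a core of $c$, its {\it range} $W(c,e)$ is the set of all $z\notin e$ such that $e\cup\{z\}$ is a core of $c$. For other pairs we put $W(c,e)=\emptyset$. Distinct core pairs of one color are disjoint, and therefore so are their ranges. A set $F$ of color $c$ is {\it regular} if $F\setminus e\subset W(c,e)$ for some pair $e\subset F$.

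\begin{lemma}\label{wit}
For each color there is a family of witnesses, consisting of at most $4r^3n^{j-3}$ sets of each size $j\in\{4,5,6\}$, such that every irregular set of this color contains a witness.
\end{lemma}

We call $e$ the {\it main pair} of $c$ if $|W(c,e)|>n/2$. A color has at most one main pair. Let $H$ be the graph formed by all main pairs, so that $|H|\le\chi$. An $r$-set is {\it stray} if it does not contain a main pair of its own color.

\begin{lemma}\label{part}
There are disjoint sets $P_1,\ldots,P_q$ of the same size $m\ge0.99n/q$ such that each vertex of each $P_i$ has at most $m/q^2$ neighbors in $\bigcup_{j\ne i}P_j$.
\end{lemma}

Here and below, neighbors are taken in $H$. For a vertex $u$, let $p_j(u)m$ be the number of its neighbors in $P_j$. We split $[n]$ into sets $X,Y,V_1,\ldots,V_q$ as follows. We put $u$ in $X$ if $\sum_jp_j(u)\ge1.1$. Otherwise we put $u$ in $V_i$ if $p_i(u)\ge0.8$, and in $Y$ if there is no such $i$. For $u\in V_i$ let $\rho(u)=\sum_{j\ne i}p_j(u)$, so that $\rho(u)\le0.3$. By Lemma \ref{part}, $X$ misses all $P_j$, and $V_i$ misses $P_j$ for $j\ne i$.

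We now define the weights. There are two kinds of {\it roots}: a pair inside some $V_i$, which has mass $1$, and a single vertex of $Y$, which has mass $2m$. An {\it extension} of a root is an $r$-set which spans no edge of $H$ other than possibly the root, and which is obtained by adding to the root one vertex $y_j\in P_j$ for each $j\ne i$ (first kind) or for each $j$ (second kind). Each root divides its mass equally among its extensions. Extensions of different roots are counted separately even if they coincide as sets.

Choose the $y_j$ independently and uniformly. The probability that they span an edge is at most $1/q$, even if one of them is fixed in advance. They miss the neighborhoods of a pair root with probability at least $0.4$. They miss the neighborhood of a vertex $u\in Y$ with probability $\prod_j(1-p_j(u))\ge5^{-11/8}>0.109$, since $1-p\ge5^{-p/0.8}$ for $0\le p\le0.8$. So a root has at least $m^{q-1}/3$ or $m^q/10$ extensions respectively, and
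\begin{equation}\label{wt}
\text{every extension has weight at most }20m^{2-r}.
\end{equation}
The total weight is
\begin{equation}\label{total}
M=\sum_i{|V_i|\choose 2}+2m|Y|\ge T(n-|X|-|Y|)+\frac nq|Y|\ge T(n)-\frac nq|X|.
\end{equation}

Put $\eps=q^{-2}$. Let $S_c$ be the union of all stray sets of color $c$.

\begin{lemma}\label{stray}
Let $c$ be a color, let $i\in[q]$, and put $\eta=\max_{j\ne i}|S_c\cap P_j|/m$. Then the stray extensions of color $c$ have total weight at most $\eps\eta$. In particular, their weight is at most $\eps$.
\end{lemma}

An extension of color $c$ which is not stray contains the main pair of $c$. This pair is an edge of $H$, so it is the root of the extension. Hence a color whose main pair is missing, or is not a root, has weight at most $\eps$.

\begin{lemma}\label{host}
If the main pair of $c$ is a root $\{u,v\}$, then the extensions of color $c$ have total weight at most $1+\eps(\rho(u)+\rho(v))$.
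\end{lemma}

Let us deduce the theorem. Let $a$ be the number of edges of $H$ which are roots, and put $b=\chi-a$. If a root is the main pair of $k\ge2$ colors, then these colors have total weight at most $1+k\eps\le1+2\eps(k-1)$. So Lemmas \ref{stray} and \ref{host} give
$$
M\le a+2\eps b+\eps n\sum_{u\in V_1\cup\ldots\cup V_q}\rho(u).
$$
At most $b$ edges of $H$ are not roots. The number $\rho(u)m$ counts such edges at $u$, so $m\sum_u\rho(u)\le2b$. As $n\le2qm$, we get
$$
M\le a+(2\eps+4/q)b\le\chi-(1-5/q)b.
$$
The edges from $X$ to $\bigcup_jP_j$ are not roots either, so $b\ge1.1m|X|\ge1.08\frac nq|X|$. Therefore $\chi\ge M+\frac nq|X|$, and (\ref{total}) gives $\chi\ge T(n)$, as required.

\subsection{Proof of Lemma \ref{wit}}

Fix a color $c$. For each set $A$ with $|A|\le3$ which is not a core, fix a set $D(A)$ of size at most $r$ which is disjoint from $A$ and meets every set of color $c$ containing $A$. Let $\K_1$ consist of all single points. For $j=1,2,3$ let $\K_{j+1}$ consist of the sets $A\cup\{x\}$, where $A\in\K_j$ is not a core and $x\in D(A)$. Then $|\K_j|\le r^{j-1}n$. The witnesses are:

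(i) the members of $\K_4$;

(ii) the unions of three disjoint members of $\K_2$;

(iii) the unions of a member of $\K_3$ and a member of $\K_2$ disjoint from it;

(iv) the $4$-sets $A\cup\{z\}$, where $A\in\K_3$ and $z\in D(e)$ for some pair $e\subset A$ which is not a core.

Their numbers satisfy the stated bounds. Let $F$ have color $c$ and contain no witness. By (i), every point of $F$ lies in a core from $\K_2\cup\K_3$ which is contained in $F$. Core pairs are disjoint, so by (ii) the set $F$ contains a core $A\in\K_3$. By (iii), each core from $\K_2\cup\K_3$ inside $F$ meets $A$, and hence meets it in at least two points.

So for each $z\in F\setminus A$ there is a pair $e_z\subset A$ such that $e_z\cup\{z\}$ is a core. If $e_z\ne e_{z'}$, the two cores have exactly one common point. Thus all $e_z$ are equal to one pair $e$, and $e\cup\{z\}$ is a core for every $z\in F\setminus e$. If $e$ were not a core, all these points $z$ would lie in $D(e)$, contrary to (iv). So $e$ is a core and $F$ is regular.

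\subsection{Proof of Lemma \ref{part}}

Put $R_1=[n]$. For $i=1,\ldots,r$ choose $x_i\in R_i$ uniformly at random, let $Q_i$ consist of $x_i$ and its neighbors in $R_i$, and put $R_{i+1}=R_i\setminus Q_i$. If $R_i$ is empty, we put $Q_i=\emptyset$. Write $e(\cdot)$ and $e(\cdot,\cdot)$ for the numbers of edges of $H$ inside a set and between two sets.

Condition on $R_i$, and let $d(y)-1$ be the degree of $y$ in $R_i$. Both $|Q_i|^2$ and
$$
\sum_{y\in Q_i}d(y)=|Q_i|+2e(Q_i)+e(Q_i,R_{i+1})
$$
have expectation $|R_i|^{-1}\sum_{y\in R_i}d(y)^2$. Adding $e(Q_i,R_{i+1})$ to both and summing over $i\le q$, we find that
$$
\Sigma:=\sum_{i\le q}\big(|Q_i|^2+e(Q_i,R_{i+1})\big)\quad\text{satisfies}\quad\EE\,\Sigma\le n+2|H|\le n+n^2/q.
$$

Put $\delta=q^{-4}$ and $h=\lfloor q/32\rfloor$. Let $\mathcal B$ be the event that $|R_{h+1}|\ge3n/4$ and $|R_r|\ge\delta n$. We claim that $\PP(\mathcal B)\le\delta$. On $\mathcal B$ the set $F=\{x_1,\ldots,x_r\}$ spans no edge of $H$, so it is stray.

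For any $j$-set, the probability that $\mathcal B$ holds and $F$ contains this set is at most $(r/\delta n)^j\le(r^5/n)^j$. By Lemma \ref{wit}, the probability that $\mathcal B$ holds and $F$ is irregular is $O(\chi r^{33}/n^3)=O(r^{-7})$.

If $F$ is regular, then $F\setminus e\subset W(c,e)$ for some color $c$ and pair $e\subset F$, and $w=|W(c,e)|/n\le1/2$. Fix $c$, $e$ and the positions of the points of $e$ in the sequence. At least $h-2$ of the points $x_1,\ldots,x_h$ must fall in $W(c,e)$. So the probability that this happens and $\mathcal B$ holds is at most
$$
(\delta n)^{-2}(4w/3)^{h-2}\le2w(\delta n)^{-2}(2/3)^{h-2}.
$$
For one color the numbers $w$ sum to at most $1$. The total probability is therefore at most $r^2\delta^{-2}(2/3)^{h-2}\le\delta/2$, and the claim follows.

Hence there is an outcome outside $\mathcal B$ with $\Sigma\le(1+3\delta)n^2/q$. For this outcome $|R_{h+1}|\ge3n/4$, since otherwise $\Sigma\ge(n/4)^2/h\ge2n^2/q$. So $|R_r|<\delta n$, that is, $\sum_{i\le q}|Q_i|>(1-\delta)n$. It follows that
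$$
\sum_{i\le q}\left(|Q_i|-\frac nq\right)^2+\sum_{i\le q}e(Q_i,R_{i+1})\le\frac{5\delta n^2}q.
$$
Thus each of $Q_1,\ldots,Q_q$ has at least $0.999n/q$ vertices. Moreover, at most $20n/q^2$ of their vertices have more than $n/(2q^3)$ neighbors in the other sets. We discard these vertices and choose $P_i\subset Q_i$ of size $m=\lceil0.99n/q\rceil$ among the rest.

\subsection{Proofs of Lemmas \ref{stray} and \ref{host}}

\begin{proof}[Proof of Lemma \ref{stray}]
We write an extension as a sequence with $r$ slots. One or two slots hold the root, and each of the other slots is assigned to a set $P_j$. There are $r$ types of sequences, according to which index $j$ is omitted, if any. A root slot can be filled in at most $n\le2qm$ ways.

Consider first the regular stray extensions. Each has the form $e\cup A$ with $A\subset W:=W(c,e)$ and $|W|\le n/2$. Fix the type and the two slots occupied by $e$. There are at most $r^3$ ways to do this. Let $J$ be the set of indices $j$ whose slots are not occupied by $e$. Then $|J|\ge q-3$, and we fix some $j_0\in J\setminus\{i\}$. By the inequality of arithmetic and geometric means,
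$$
\prod_{j\in J\setminus\{j_0\}}|W\cap P_j|\le\left(\frac{n}{2(q-4)}\right)^{|J|-1}\le(0.6m)^{|J|-1}.
$$
So for a given $e$ there are at most $(2q)^2\,0.6^{q-4}m^{r-3}\,|W\cap S_c\cap P_{j_0}|$ sequences. The ranges are disjoint, so the last factor sums over $e$ to at most $\eta m$. By (\ref{wt}), the total weight is $O(r^5\,0.6^q)\eta\le\eps\eta/2$.

Consider now the irregular stray extensions. By (\ref{wt}), the extensions containing a given $j$-set have total weight $O(r^{j+3}m^{2-j})$. By Lemma \ref{wit}, the irregular extensions of color $c$ have total weight $O(r^{16}/n)$. This is at most $\eps\eta/2$ if $\eta\ge n^{-1/2}$.

Finally, let $\eta<n^{-1/2}$. In a stray extension of color $c$, at least $q-2$ slots are filled from the sets $S_c\cap P_j$ with $j\ne i$. So all such extensions together have weight $O(r^3n^2\eta^{q-2})=O(r^3/n)\eta\le\eps\eta/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{host}]
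Let $e=\{u,v\}\subset V_i$. Define $\eta$ as in Lemma \ref{stray}, and let $j\ne i$ attain the maximum. Let $S'$ be the set of points of $S_c\cap P_j$ which are adjacent to neither $u$ nor $v$. Then $\eta\le|S'|/m+\rho(u)+\rho(v)$.

Take $z\in S'$ and a stray set $G\ni z$ of color $c$. The set $G$ does not contain the core $e$, so it is disjoint from $e$. Hence an extension of $e$ with $y_j=z$ can have color $c$ only if another $y_{j'}$ lies in $G$. Among the $m^{q-2}$ choices of the other $y_{j'}$, a fraction at least $0.4-1/q-r/m\ge1/4$ therefore gives extensions of $e$ whose color is not $c$.

Every extension of $e$ has weight at least $m^{1-q}$. So the extensions of $e$ of color $c$ have total weight at most $1-|S'|/(4m)$. All other extensions of color $c$ are stray. By Lemma \ref{stray}, the weight of $c$ is at most
$$
1-\frac{|S'|}{4m}+\eps\eta\le1+\eps(\rho(u)+\rho(v)).\qedhere
$$
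\end{proof}

\section{Proof of Theorem \ref{four}}\label{s4}

Fix a large integer $L$. By monotonicity we may assume that $120L^2$ divides $n$. Split $[n]$ into sets $U,A,B,C$ with
$$
|U|=n/40,\qquad|A|=37n/120,\qquad|B|=|C|=n/3,
$$
and split $B=B_1\cup B_2$ and $C=C_1\cup C_2$ into equal halves. In this section the {\it star} with center $e$ and range $W$ is the family of all $4$-sets $F\supset e$ with $F\setminus e\subset W$. We use two kinds of stars. The {\it hosts} are the following:

(i) $e$ joins $U$ to $A$, and the range is $[n]$;

(ii) $e$ lies in one of $A,B_1,B_2,C_1,C_2$, and the range is $A\cup B\cup C$;

(iii) $e$ joins $B_1$ to $B_2$ and the range is $A\cup C$, or $e$ joins $C_1$ to $C_2$ and the range is $A\cup B$.

There are at most $(\frac16-\frac1{3200})n^2$ hosts. The {\it guests} are three stars for each pair meeting $U$, with ranges $B$, $C$ and $U$, and one star with range $U$ for each pair joining $B$ to $C$.

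These stars cover all $4$-sets. A set which misses $U$ has two points in one of $A,B,C$. If it has three points in $B$ or in $C$, two of them lie in the same half. So such a set lies in a host. A set which meets both $U$ and $A$ also lies in a host. In the remaining case, fix a point of the set in $U$. Either two of the other three points lie in the same set among $B,C,U$, or they lie one in each. In both cases the set lies in a guest.

We now let the guests share colors with the hosts. Divide each of $U,A,B_1,B_2,C_1,C_2$ into cells of size $L^2$, and identify each cell with $[L]^2$. Stars of one kind with the same range, whose centers join the same two distinct cells, form a {\it block} of $L^4$ stars. We attach every guest block to a host block with a disjoint range, so that no host block receives two guest blocks with the same range. This is possible for the following reason. There are at most $n^2/40$ guests with range $B$, and $n^2/36$ hosts join $B_1$ to $B_2$. The same holds for $C$. There are at most $(\frac1{40}+\frac19)n^2<0.14n^2$ guests with range $U$, and for large $n$ more than $0.15n^2$ hosts of types (ii) and (iii) belong to blocks. Each host block receives at most two guest blocks.

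For each host block we introduce $L^4$ colors, indexed by $(a,b,c,d)\in[L]^4$. The color $(a,b,c,d)$ is assigned to the host whose center joins the point $(a,b)$ of the first cell to the point $(c,d)$ of the second cell. In the same notation, it is assigned to the guest with center $(a,c),(b,d)$ in the first attached block and to the guest with center $(a,d),(b,c)$ in the second one, if these blocks exist.

Call a pair {\it special} if it lies in a cell, or if its two points belong to the centers of two different stars of the same color. A pair of the latter sort is determined by only three of the indices $a,b,c,d$. So there are at most $nL^2+12n^2/L$ special pairs. We give each special pair a new color, and color every $4$-set containing a special pair by one such pair. Every other $4$-set gets the color of a star which contains it.

This coloring is proper. Two sets colored through the same special pair or the same star have at least two common points. Suppose that $F$ and $F'$ get the same color from different stars, with centers $e$ and $e'$, and have a common point $w$. The ranges are disjoint, so we may assume that $w\in e$. Then $F'$ contains a special pair $\{w,w'\}$ with $w'\in e'\setminus\{w\}$, which is impossible. Hence
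$$
\chi(G(n,4,1))\le\left(\frac16-\frac1{3200}+\frac{12}L\right)n^2+nL^2,
$$
and it remains to let $n\to\infty$ and then $L\to\infty$.

\section{Remarks}\label{remarks}

We finish with the cases which are not settled here.

{\bf 1.} For $s\ge2$ and {\it fixed} $r$, Theorem \ref{main} determines the leading constant only up to a factor which tends to $1$ as $r$ grows. We do not know whether $\chi(G(n,r,s))\sim T(n,r,s+1)$ for each fixed large $r$. The proof of Theorem \ref{exact} relies on the structure of the Tur\'an graph, and no such structure is known for hypergraphs. For $s=1$ the leading constant remains unknown when $4\le r<r_0$.

{\bf 2.} For fixed $s\ge1$ and $\eps>0$, the order of magnitude is $\chi(G(n,r,s))=\Theta(n^{s+1}/r^s)$ in the whole range $2s+2\le r\le(1/2-\eps)n$. This follows from Theorem \ref{main} when $C\le r\le n/C$, from \cite{FF} when $r<C$, and from the topological bound when $r>n/C$. It would be interesting to know whether the exact formula of Theorem \ref{exact} holds already for $n\ge Cr$.

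{\bf 3.} Our methods say nothing new about fixed $r\le2s+1$. There the leading constant depends on the independence number, which is open in general when $r-s$ is not a prime power (see \cite{Z}, \cite{AKKR}).

\end{document}
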